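\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}

\title{Consecutive $S$-units and character sums to smooth moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every large $s$ we produce a set $S$ of $s$ primes such that at least $\exp(s^{2-\sqrt3}/\log s)$ pairs of consecutive integers have all their prime factors in $S$. The exponent $2-\sqrt3=0.2679\ldots$ improves on the exponent $1/4$ of Ha and Soundararajan.

The proof rests on an essentially sharp estimate for high moments of very short character sums over primes, averaged over a thin set of smooth moduli.
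\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec: intro}

The factorization of an integer seems to have almost no bearing on the factorization of its successor. One way to test this principle is to fix a finite stock of primes and ask how often both integers can be built from it.

The question is an old one. In the fourteenth century Levi ben Gerson, answering a query from the theory of music, showed that $(1,2)$, $(2,3)$, $(3,4)$, and $(8,9)$ are the only pairs of consecutive integers composed of the primes $2$ and $3$. For a general finite set $S$ of primes, let $N(S)$ denote the number of solutions of
\begin{align}\label{eq: main equation}
a+1=c
\end{align}
in positive integers $a,c$ all of whose prime factors lie in $S$. St{\o}rmer \cite{stormer} proved that $N(S)$ is finite. If $|S|=s$, then a theorem of Evertse \cite{evertse} gives the bound $\exp(O(s))$, even for the number of coprime solutions of the more flexible equation $a+b=c$.

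Erd\H{o}s, Stewart, and Tijdeman \cite{est} discovered that a well-chosen set $S$ admits far more than polynomially many solutions. They found sets for which $a+b=c$ has at least $\exp((4+o(1))\sqrt{s/\log s})$ coprime solutions, and Konyagin and Soundararajan \cite{ks} raised this to $\exp(s^{2-\sqrt2-\epsilon})$.

Equation \eqref{eq: main equation} is more rigid. The pigeonhole principle readily supplies two smooth numbers in the same residue class, but it does not supply a smooth number in the class $-1$, and so one needs information about equidistribution. Konyagin and Soundararajan \cite{ks} used zero-density estimates to obtain $N(S)\geq\exp(s^{1/16})$ for arbitrarily large sets $S$. Harper \cite{harper} improved the exponent to $\frac16-\epsilon$. Ha and Soundararajan \cite{hs} then obtained $N(S)\gg\exp(s^{1/4}/\log s)$, which to our knowledge is the best bound to date. We go beyond the exponent $\frac14$.

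\begin{theorem}\label{main theorem}
There is an absolute constant $c_0>0$ such that, for every sufficiently large integer $s$, some set $S$ of $s$ primes satisfies
\begin{align*}
N(S)\geq\exp\left(c_0\frac{s^{2-\sqrt3}}{(\log s)^{\sqrt3-1}}\right)\geq\exp\left(\frac{s^{2-\sqrt3}}{\log s}\right).
\end{align*}
\end{theorem}

\begin{rmk}
Heuristic considerations (see \cite{hs}) suggest that the true exponent is $\frac12$. Theorem \ref{main theorem} falls short of this, and the maximal order of $N(S)$ remains unknown.
\end{rmk}

The construction also bears on a function studied by Erd\H{o}s and Hall \cite{eh}, which counts the pairs of consecutive divisors of an integer.

\begin{theorem}\label{divisor theorem}
There is an absolute constant $c_1>0$ such that, for infinitely many $n$,
\begin{align*}
\#\{d\geq 1: d(d+1)\mid n\}\geq\exp\left(c_1\frac{(\log n)^{2-\sqrt3}}{\log\log n}\right).
\end{align*}
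\end{theorem}

Our overall plan is that of \cite{ks,harper,hs}. We find many pairs of smooth numbers $a,q$ with $a\equiv-1\pmod q$, and then adjoin to $S$ the prime factors of the most popular quotient $(a+1)/q$. The congruence is detected with Dirichlet characters, and the resulting sums are estimated on average over $q$. The difficulty is that the moduli $q$ form a thin set. The large sieve treats them as if all moduli were present, and so it loses a power of $q$. Our main technical result removes this loss.

To state it we introduce some notation, which remains in force throughout. Let $y$ be large, let $0<\alpha<1-1/\sqrt2$, and put
\begin{align*}
\beta=1-\alpha,\qquad k=\left\lfloor\frac{y^\alpha}{\log y}\right\rfloor.
\end{align*}
Let $\cP$ be the set of primes in $(y,2y]$, and let $\cL$ be the set of primes in $(y/2,y]$. For $0\leq n\leq k$ let $\cQ_n$ be the set of products of $n$ distinct primes from $\cL$, so that $\cQ_0=\{1\}$. For a Dirichlet character $\chi$ we set
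\begin{align*}
F(\chi):=\frac{1}{|\cP|}\sum_{p\in\cP}\chi(p),
\end{align*}
and for real $t\geq0$ we define
\begin{align}\label{eq: defn of M}
M_n(t):=\frac{1}{|\cQ_n|}\sum_{q\in\cQ_n}\ \sum_{\chi\,(q)}|F(\chi)|^{2t},
\end{align}
with the convention $0^0=1$.

\begin{theorem}\label{moment theorem}
Let $I$ be a compact subinterval of $(0,1-1/\sqrt2)$. There is a constant $K=K(I)$ such that, for all $y\geq y_0(I)$, all $\alpha\in I$, and all $t\geq0$,
\begin{align*}
e^{-Kk}\left(1+y^{k-\beta t}\right)\leq M_k(t)\leq e^{Kk}\left(1+y^{k-\beta t}\right).
\end{align*}
\end{theorem}

The two terms come from the principal character and from the diagonal. The moduli have size $q=y^{k+o(k)}$, so the factors $e^{\pm Kk}$ are $q^{o(1)}$. At the critical point $t=k/\beta$ a direct appeal to the large sieve loses a factor $q^{\alpha+o(1)}$, the reciprocal of the density of the moduli.

We prove Theorem \ref{moment theorem} by bounding the critical moment in terms of itself. A moment below the critical one can be compared with a moment to shorter moduli, because a nonzero integer has few prime factors. (This observation also underlies Gallagher's larger sieve \cite{gallagher}.) The comparison is wasteful, but the waste falls only on the off-diagonal terms, and these are outweighed by the diagonal if the moment is low enough. Interpolation with a high moment, for which we use the large sieve, brings us back to the critical point with a net gain. Self-improving inequalities for mean values of character sums appear, in a different form, in work of Heath-Brown \cite{hb}.

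\begin{rmk}
The exponent $2-\sqrt3$ is the smaller root of $(1-\alpha)^2=2\alpha$. By the lower bound in Theorem \ref{moment theorem}, it is the limit of our construction so long as the nonprincipal characters are estimated in absolute value.
\end{rmk}

We use the symbols $\ll$, $\gg$, $\asymp$, and $O(\cdot)$ in the usual way. The parameter $\alpha$ always lies in a fixed compact interval $I\subset(0,1-1/\sqrt2)$, and implied constants depend at most on $I$. The same is true of the constant $C$, whose value may change from line to line. We assume that $y$ is large in terms of $I$. In particular $k\geq(\log y)^2$, so any fixed power of $y$ is $e^{O(k)}$.

A sum over $\chi\,(q)$ runs over the Dirichlet characters modulo $q$, and a star restricts it to primitive characters. We write $\chi_0$ for the principal character and $\varphi$ for Euler's function.

\section{Initial reductions and outline}\label{sec: outline}

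By the prime number theorem,
\begin{align}\label{eq: sizes}
\frac{k}{|\cP|}\asymp\frac{k}{|\cL|}\asymp y^{-\beta}.
\end{align}
For an integer $m\geq0$ define
\begin{align*}
\nu_m(a):=|\cP|^{-m}\,\#\{(p_1,\ldots,p_m)\in\cP^m: p_1\cdots p_m=a\}.
\end{align*}
This is a probability measure on the integers in $[1,(2y)^m]$, and every integer in its support is coprime to the primes of $\cL$. We have
\begin{align}\label{eq: power of F}
F(\chi)^m=\sum_a\nu_m(a)\chi(a).
\end{align}
Unique factorization and \eqref{eq: sizes} give
\begin{align}\label{eq: sup of nu}
\sum_a\nu_m(a)^2\leq\max_a\nu_m(a)\leq\frac{m!}{|\cP|^m}\leq(Cy^{-\beta})^m,\qquad 0\leq m\leq3k.
\end{align}

The analytic input for Theorem \ref{main theorem} is the following proposition. It says that the nonprincipal characters become negligible just past the critical moment.

\begin{proposition}\label{nonprincipal proposition}
There is a constant $B=B(I)>0$ such that, with
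\begin{align*}
T:=\frac{k}{\beta}+\frac{Bk}{\log y},
\end{align*}
we have
\begin{align*}
\frac{1}{|\cQ_k|}\sum_{q\in\cQ_k}\ \sum_{\substack{\chi\,(q)\\ \chi\neq\chi_0}}|F(\chi)|^{2T}\ll y^{-(1-3\alpha)}.
\end{align*}
\end{proposition}

Let us assume Proposition \ref{nonprincipal proposition} for now and construct solutions of \eqref{eq: main equation}.

\begin{proposition}\label{construction proposition}
There is an absolute constant $c_2>0$ with the following property. For every large $y$ there is a positive integer $v$ with $\log v\ll y^{2-\sqrt3}$, and there are at least
\begin{align*}
\exp\left(c_2\frac{y^{2-\sqrt3}}{\log y}\right)
\end{align*}
integers $a$, such that $a$ is a product of distinct primes from $\cP$ and $(a+1)/v$ is a product of distinct primes from $\cL$.
\end{proposition}

\begin{proof}
We take $I=[\frac14,2-\sqrt3]$, so that $B$ and all implied constants are absolute. The value of $\alpha\in I$ is chosen at the end.

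Call $q\in\cQ_k$ \emph{good} if
\begin{align*}
\sum_{\substack{\chi\,(q)\\ \chi\neq\chi_0}}|F(\chi)|^{2T}\leq\frac12.
\end{align*}
By Proposition \ref{nonprincipal proposition} at least half of the elements of $\cQ_k$ are good. In view of \eqref{eq: sizes}, the number of good moduli is at least
\begin{align}\label{eq: good moduli}
\frac12\binom{|\cL|}{k}\geq\frac12\left(\frac{|\cL|}{k}\right)^k\geq e^{-O(k)}y^{\beta k}.
\end{align}
Let $q$ be good. Since $|F(\chi)|\leq1$, orthogonality and \eqref{eq: power of F} show that
\begin{align}\label{eq: every class}
\frac{1}{2\varphi(q)}\leq\sum_{a\equiv b\,(q)}\nu_m(a)\leq\frac{3}{2\varphi(q)}
\end{align}
for every integer $m\geq2T$ and every $b$ coprime to $q$.

Put $r=\lceil2T\rceil+2$. Then
\begin{align}\label{eq: size of r}
r=\frac{2k}{\beta}+O\left(\frac{k}{\log y}\right),
\end{align}
and $r\leq3k$ because $2/\beta<2\sqrt2$. We apply \eqref{eq: every class} with $m=r$ and $b=-1$, and remove those $a=p_1\cdots p_r$ that are not squarefree. If $p_i=p_j=p$ for some $i<j$, then the product of the other $r-2$ primes lies in a reduced class determined by $p$. By \eqref{eq: every class} with $m=r-2$, the mass we remove is at most
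\begin{align*}
\binom r2\frac{1}{|\cP|}\cdot\frac{3}{2\varphi(q)}\ll\frac{y^{2\alpha-1}}{\varphi(q)}.
\end{align*}
Thus the squarefree $a\equiv-1\pmod q$ have $\nu_r$-mass at least $1/(4\varphi(q))\geq y^{-k}/4$. By \eqref{eq: sup of nu} the support of $\nu_r$ contains at least $e^{-O(k)}y^{\beta r-k}$ such integers.

Summing over the good moduli and using \eqref{eq: good moduli}, we obtain at least
\begin{align*}
e^{-O(k)}y^{\beta r-k+\beta k}
\end{align*}
pairs $(a,q)$ in which $a$ is a product of $r$ distinct primes from $\cP$, $q\in\cQ_k$, and $q\mid a+1$. For each pair the quotient $v=(a+1)/q$ is a positive integer satisfying
\begin{align*}
v\leq\frac{2(2y)^r}{(y/2)^k}\leq e^{O(k)}y^{r-k},
\end{align*}
so that $\log v\ll k\log y\leq y^{2-\sqrt3}$. Some value of $v$ therefore arises from at least $e^{-O(k)}y^{\beta k-\alpha r}$ pairs, and these pairs have distinct values of $a$. By \eqref{eq: size of r} their number is at least
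\begin{align}\label{eq: popular v}
\exp\left(k\,\frac{\beta^2-2\alpha}{\beta}\log y-C_0k\right),
\end{align}
where $C_0>0$ is an absolute constant.

We now choose
\begin{align*}
\alpha=2-\sqrt3-\frac{C_0+1}{\log y},
\end{align*}
which lies in $I$ when $y$ is large. Then
\begin{align*}
\frac{\beta^2-2\alpha}{\beta}\geq\beta^2-2\alpha=(2-\sqrt3-\alpha)(2+\sqrt3-\alpha)\geq\frac{C_0+1}{\log y},
\end{align*}
and so \eqref{eq: popular v} is at least $e^k$. Since $y^\alpha=e^{-C_0-1}y^{2-\sqrt3}$, we have $k\gg y^{2-\sqrt3}/\log y$, as required.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{main theorem}]
Given a large integer $s$, apply Proposition \ref{construction proposition} with $y=\frac14s\log s$. The integer $v$ has $O(y^{2-\sqrt3})$ prime factors. These primes, together with those of $\cP\cup\cL$, number at most $3y/\log y\leq s$. Any set $S$ of $s$ primes containing all of them satisfies
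\begin{align*}
\log N(S)\geq c_2\frac{y^{2-\sqrt3}}{\log y}\gg s^{2-\sqrt3}(\log s)^{1-\sqrt3}.
\end{align*}
The second inequality of the theorem holds for large $s$ because $\sqrt3-1<1$.
\end{proof}

It remains to study the moments $M_n(t)$, and we proceed as follows. In section \ref{sec: large sieve} we pass to primitive characters and bound the moment $t=2n$ with the large sieve. In section \ref{sec: shortening} we compare moments to moduli of different lengths. These two estimates are combined in section \ref{sec: critical} to bound the critical moment and prove Theorem \ref{moment theorem}. Proposition \ref{nonprincipal proposition} is proved in section \ref{sec: endgame}. Finally, in section \ref{sec: divisors} we deduce Theorem \ref{divisor theorem}.

\section{High moments: the large sieve}\label{sec: large sieve}

Define $M_n^*(t)$ as in \eqref{eq: defn of M}, but with the inner sum restricted to primitive characters. Thus $M_0^*(t)=1$ and $M_n^*(t)\leq M_n(t)$. Both $M_n(t)$ and $M_n^*(t)$ are nonincreasing in $t$. If $0\leq t_0\leq t\leq t_1$ and $t_0<t_1$, then H\"older's inequality gives
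\begin{align}\label{eq: holder}
M_n^*(t)\leq M_n^*(t_0)^{\frac{t_1-t}{t_1-t_0}}\,M_n^*(t_1)^{\frac{t-t_0}{t_1-t_0}},
\end{align}
and the same inequality holds for $M_n$.

\begin{lemma}\label{conductor lemma}
For $0\leq n\leq k$ and $t\geq0$ we have
\begin{align*}
M_n(t)=\sum_{j=0}^n\binom njM_j^*(t).
\end{align*}
\end{lemma}

\begin{proof}
A character $\chi$ modulo $q\in\cQ_n$ is induced by a unique primitive character $\chi^*$, whose conductor $d$ divides $q$. Since $\cP$ and $\cL$ are disjoint, $F(\chi)=F(\chi^*)$. A given $d\in\cQ_j$ divides exactly $\binom{|\cL|-j}{n-j}$ elements of $\cQ_n$, and
\begin{align*}
\frac{1}{|\cQ_n|}\binom{|\cL|-j}{n-j}=\frac{1}{|\cQ_j|}\binom nj.
\end{align*}
The lemma follows on grouping the characters by conductor.
\end{proof}

We use the multiplicative large sieve inequality (see \cite[Theorem 7.13]{ik}) in the form
\begin{align}\label{eq: large sieve}
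\sum_{q\leq Q}\ \sideset{}{^*}\sum_{\chi\,(q)}\left|\sum_{a\leq X}\xi_a\chi(a)\right|^2\leq(X+Q^2)\sum_{a\leq X}|\xi_a|^2,
\end{align}
valid for all $Q,X\geq1$ and all complex numbers $\xi_a$. It is applied to powers of a sum over primes in the same way in \cite{hs}.

\begin{lemma}\label{large sieve lemma}
For $1\leq n\leq k$ we have
\begin{align}\label{eq: high moment precise}
\binom knM_n^*(2n)\leq\left(Cy^{-(1-3\alpha)}\right)^n.
\end{align}
In particular,
\begin{align}\label{eq: high moment}
M_n^*(2n)\leq e^{O(k)}y^{-(1-3\alpha)n}.
\end{align}
\end{lemma}

\begin{proof}
Take $Q=y^n$, $X=(2y)^{2n}$, and $\xi_a=\nu_{2n}(a)$ in \eqref{eq: large sieve}. By \eqref{eq: power of F} and \eqref{eq: sup of nu},
\begin{align*}
\sum_{q\in\cQ_n}\ \sideset{}{^*}\sum_{\chi\,(q)}|F(\chi)|^{4n}\leq2(2y)^{2n}\sum_a\nu_{2n}(a)^2\leq(Cy^{2\alpha})^n.
\end{align*}
Since $k\leq|\cL|$, we also have
\begin{align*}
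\frac{1}{|\cQ_n|}\binom kn=\prod_{i=0}^{n-1}\frac{k-i}{|\cL|-i}\leq\left(\frac{k}{|\cL|}\right)^n\leq(Cy^{\alpha-1})^n.
\end{align*}
Multiplying these two bounds gives \eqref{eq: high moment precise}.
\end{proof}

\section{Low moments: shortening the modulus}\label{sec: shortening}

Integral moments count solutions of a congruence. Indeed, for $q\in\cQ_n$ and an integer $m\geq0$, orthogonality and \eqref{eq: power of F} give
\begin{align}\label{eq: orthogonality}
\sum_{\chi\,(q)}|F(\chi)|^{2m}=\varphi(q)\mathop{\sum\sum}_{a\equiv a'\,(q)}\nu_m(a)\nu_m(a'),
\end{align}
and here
\begin{align}\label{eq: size of phi}
(y/4)^n\leq\varphi(q)\leq y^n.
\end{align}
All the terms on the right side of \eqref{eq: orthogonality} are nonnegative, so we may compare the off-diagonal terms for two different values of $n$.

\begin{lemma}\label{shortening lemma}
Let $j,n,m$ be integers with $0\leq j\leq n\leq k$ and $0\leq m\leq2k$. Then
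\begin{align*}
M_n(m)\leq e^{O(k)}\left(y^{n-\beta m}+y^{\alpha(n-j)}M_j(m)\right).
\end{align*}
\end{lemma}

\begin{proof}
For a nonzero integer $h$, let $w(h)$ be the number of primes of $\cL$ that divide $h$. Exactly $\binom{w(h)}{i}$ elements of $\cQ_i$ divide $h$. Put
\begin{align*}
E_i:=\mathop{\sum\sum}_{a\neq a'}\nu_m(a)\nu_m(a')\binom{w(a-a')}{i}.
\end{align*}
We average \eqref{eq: orthogonality} over $\cQ_n$ and over $\cQ_j$, and use \eqref{eq: size of phi}. This yields
\begin{align}\label{eq: two averages}
M_n(m)\leq y^n\left(\sum_a\nu_m(a)^2+\frac{E_n}{|\cQ_n|}\right),\qquad M_j(m)\geq\left(\frac y4\right)^j\frac{E_j}{|\cQ_j|}.
\end{align}
By \eqref{eq: sup of nu}, the diagonal term in the first inequality contributes at most $e^{O(k)}y^{n-\beta m}$.

Let $a\neq a'$ lie in the support of $\nu_m$, and write $w=w(a-a')$. Then
\begin{align*}
(y/2)^w\leq|a-a'|\leq(2y)^{2k},
\end{align*}
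so $w\leq3k$. If $w\geq n$ then $\binom wn\leq2^w\leq8^k$ and $\binom wj\geq1$, while if $w<n$ then $\binom wn=0$. In both cases $\binom wn\leq8^k\binom wj$, and therefore
\begin{align*}
E_n\leq8^kE_j.
\end{align*}
Moreover, \eqref{eq: sizes} gives
\begin{align*}
\frac{|\cQ_j|}{|\cQ_n|}=\prod_{i=j+1}^n\frac{i}{|\cL|-i+1}\leq\left(\frac{2k}{|\cL|}\right)^{n-j}\leq e^{O(k)}y^{-\beta(n-j)}.
\end{align*}
Together with the second inequality of \eqref{eq: two averages}, these bounds show that
\begin{align*}
y^n\frac{E_n}{|\cQ_n|}\leq e^{O(k)}y^{n-\beta(n-j)}\frac{E_j}{|\cQ_j|}\leq e^{O(k)}y^{(1-\beta)(n-j)}M_j(m).
\end{align*}
Since $1-\beta=\alpha$, the proof is complete.
\end{proof}

\section{The critical moment}\label{sec: critical}

We now come to the heart of the argument. We treat all lengths of modulus at once, and define
\begin{align*}
\cM:=\max_{0\leq n\leq k}M_n(n/\beta).
\end{align*}
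This quantity is finite, and $\cM\geq1$ on account of the principal character.

\begin{proposition}\label{critical proposition}
We have $\cM\leq e^{O(k)}$.
\end{proposition}

\begin{proof}
Define $\Delta\geq0$ by
\begin{align}\label{eq: defn of Delta}
\cM=y^{\beta^2\Delta}.
\end{align}
Fix $n$ with $1\leq n\leq k$, and set
\begin{align*}
\delta=\min(\Delta,n/\beta),\qquad t_0=\frac n\beta-\delta\geq0.
\end{align*}
We first claim that
\begin{align}\label{eq: low moment}
M_n(t_0)\leq e^{O(k)}y^{\beta\delta}.
\end{align}
If $\delta=n/\beta$ this is trivial, since $M_n(0)\leq y^n$. Otherwise $\delta=\Delta$, and we take $m=\lfloor t_0\rfloor$ and $j=\lfloor\beta m\rfloor$. Then $0\leq j\leq n$ and $0\leq m\leq k/\beta\leq2k$, and also
\begin{align*}
n-\beta m\leq\beta\Delta+1,\qquad n-j\leq\beta\Delta+2.
\end{align*}
Since $m\geq j/\beta$, we have $M_j(m)\leq M_j(j/\beta)\leq\cM$. Lemma \ref{shortening lemma} now gives
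\begin{align*}
M_n(t_0)\leq M_n(m)\leq e^{O(k)}\left(y^{\beta\Delta}+y^{\alpha\beta\Delta}\cM\right).
\end{align*}
The two terms in parentheses are equal, by \eqref{eq: defn of Delta} and the identity $\alpha\beta+\beta^2=\beta$. This proves \eqref{eq: low moment}.

Next we apply \eqref{eq: holder} with $t=n/\beta$ and $t_1=2n$, noting that $t<t_1$ because $\beta>\frac12$. From \eqref{eq: low moment} and \eqref{eq: high moment} we obtain $M_n^*(n/\beta)\leq e^{O(k)}y^{\sigma}$, where
\begin{align*}
\sigma=\frac{\beta\delta(2n-n/\beta)-(1-3\alpha)n\delta}{2n-t_0}=\frac{\alpha n\delta}{2n-t_0}\leq\frac{\alpha\Delta}{2-1/\beta}=\frac{\alpha\beta\Delta}{1-2\alpha}.
\end{align*}
By \eqref{eq: defn of Delta} this means that
\begin{align}\label{eq: primitive critical}
M_n^*(n/\beta)\leq e^{O(k)}\cM^\theta,\qquad\theta:=\frac{\alpha}{(1-\alpha)(1-2\alpha)}.
\end{align}
The bound \eqref{eq: primitive critical} holds uniformly for $1\leq n\leq k$, and it holds trivially for $n=0$.

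We return to the full moments. For every $0\leq n\leq k$, Lemma \ref{conductor lemma} and monotonicity give
\begin{align*}
M_n(n/\beta)\leq\sum_{j=0}^n\binom njM_j^*(j/\beta)\leq2^ke^{O(k)}\cM^\theta.
\end{align*}
Taking the maximum over $n$, we find that
\begin{align*}
\cM^{1-\theta}\leq e^{O(k)}.
\end{align*}
Finally,
\begin{align*}
1-\theta=\frac{2\beta^2-1}{\beta(1-2\alpha)},
\end{align*}
which is bounded below by a positive constant for $\alpha\in I$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moment theorem}]
If $t\geq k/\beta$, then $1\leq M_k(t)\leq\cM\leq e^{O(k)}$, which is what we need. Suppose that $0\leq t<k/\beta$. H\"older's inequality gives the upper bound
\begin{align*}
M_k(t)\leq M_k(0)^{1-\beta t/k}M_k(k/\beta)^{\beta t/k}\leq e^{O(k)}y^{k-\beta t}.
\end{align*}

For the lower bound let $m=\lfloor t\rfloor+1$, so that $1\leq m\leq2k$. By \eqref{eq: sizes} and the inequality $(k/m)^m\leq e^k$, the support of $\nu_m$ has cardinality
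\begin{align*}
\binom{|\cP|+m-1}{m}\leq\left(\frac{2e|\cP|}{m}\right)^m\leq e^{O(k)}y^{\beta m}.
\end{align*}
The Cauchy-Schwarz inequality then gives $\sum_a\nu_m(a)^2\geq e^{-O(k)}y^{-\beta m}$. Keeping only the diagonal terms in \eqref{eq: orthogonality}, we conclude that
\[
M_k(t)\geq M_k(m)\geq(y/4)^k\sum_a\nu_m(a)^2\geq e^{-O(k)}y^{k-\beta t}.\qedhere
\]
\end{proof}

\section{The nonprincipal characters}\label{sec: endgame}

In this section we prove Proposition \ref{nonprincipal proposition}. The factor $e^{O(k)}$ in Proposition \ref{critical proposition} must be overcome, and we do this by raising the moment slightly. Let $T=k/\beta+Bk/\log y$, where $B>0$ is still to be chosen. Implied constants below do not depend on $B$.

By Lemma \ref{conductor lemma}, the quantity to be estimated is
\begin{align}\label{eq: sum over conductors}
M_k(T)-1=\sum_{n=1}^k\binom knM_n^*(T).
\end{align}
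We split the sum according to whether $2n\leq T$ or $2n>T$. Observe that $1-3\alpha>\frac1{10}$ for $\alpha\in I$.

If $2n\leq T$, then $M_n^*(T)\leq M_n^*(2n)$. By \eqref{eq: high moment precise} these terms contribute at most
\begin{align*}
\sum_{n\geq1}\left(Cy^{-(1-3\alpha)}\right)^n\ll y^{-(1-3\alpha)}.
\end{align*}

If $2n>T$, then $n/\beta\leq T<2n$. We apply \eqref{eq: holder} with $t_0=n/\beta$ and $t_1=2n$, using Proposition \ref{critical proposition} at the first endpoint and \eqref{eq: high moment} at the second. This gives
\begin{align*}
M_n^*(T)\leq e^{O(k)}y^{-(1-3\alpha)(T-n/\beta)/(2-1/\beta)}.
\end{align*}
Since $0<2-1/\beta\leq1$ and $T-n/\beta\geq Bk/\log y$, the right side is at most $\exp(O(k)-Bk/10)$. These terms therefore contribute at most
\begin{align*}
2^k\exp\left(O(k)-Bk/10\right)\leq e^{-k}\leq y^{-1}
\end{align*}
to \eqref{eq: sum over conductors}, provided $B$ is large enough in terms of $I$. This completes the proof of Proposition \ref{nonprincipal proposition}, and with it the proofs of Proposition \ref{construction proposition} and Theorem \ref{main theorem}.

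\section{Deduction of Theorem \ref{divisor theorem}}\label{sec: divisors}

Let $y$ be large, let $v$ be as in Proposition \ref{construction proposition}, and set
\begin{align*}
n=v\prod_{p\in\cP\cup\cL}p.
\end{align*}
Since $\log v\ll y^{2-\sqrt3}$, the prime number theorem gives $\log n\asymp y$. Let $a$ be one of the integers supplied by Proposition \ref{construction proposition}. Then $a$ divides the product of the primes in $\cP$, and $a+1$ divides $v$ times the product of the primes in $\cL$. Both $a$ and $a+1$ therefore divide $n$, and as they are coprime we have $a(a+1)\mid n$. Hence
\begin{align*}
\log\#\{d\geq1:d(d+1)\mid n\}\geq c_2\frac{y^{2-\sqrt3}}{\log y}\gg\frac{(\log n)^{2-\sqrt3}}{\log\log n}.
\end{align*}
Letting $y\to\infty$ produces infinitely many such $n$, and this proves Theorem \ref{divisor theorem}.

\end{document}
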